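\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}

\newenvironment{proof}{\noindent {\it Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent {\it Proof of Theorem #1.}}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large \textbf{Global existence and optimal growth of non-decaying solutions \\
in the reduced Ostrovsky equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract}: We prove that the reduced Ostrovsky equation has a unique global
Lipschitz solution for every initial datum in $L^2(\R)+\partial_x L^\infty(\R)$ with
$u_0''\leq\frac13$. Neither decay nor periodicity is assumed, and spatial almost
periodicity is preserved. The amplitude is bounded by a multiple of $t^{2/5}$. We also show
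that this rate is optimal and that generic data attain it along a sequence of times.

\section{Introduction}

{\em The reduced Ostrovsky equation}
\begin{equation}
\label{rO}
(u_t+uu_x)_x=u
\end{equation}
describes weakly nonlinear long waves whose only source of dispersion is background
rotation \cite{Hu,Os}. It is locally well-posed in $H^s(\R)$ for $s>\frac32$ \cite{SSK},
and steep waves break \cite{Hu,LPS}. Grimshaw, Helfrich and Johnson \cite{GHJ} proposed the
sign of $m=1-3u_{xx}$ as the criterion separating regular from breaking solutions. Grimshaw
and Pelinovsky \cite{GP} then proved global existence for $u_0\in H^3(\R)$ with
$1-3u_0''>0$, using conserved integrals of the Tzitz\'eica equation. Later work includes
long-time asymptotics for rapidly decaying data \cite{BS,MF} and stability of periodic
waves \cite{JP}.

These results depend on decay or on periodicity. A superposition of two wave trains with
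incommensurate periods has neither property, and its energy is infinite. Moreover, the
group velocity $-\xi^{-2}$ is unbounded, so the problem cannot be localized by finite
speed of propagation. Global theories for smooth bounded data have recently been announced for the
cubic Schr\"odinger \cite{Kl,KWXZ}, Benjamin--Ono \cite{BO} and Korteweg--de Vries
\cite{KdV} equations; see also \cite{CKV} for uniqueness and for the loss of almost
periodicity in the last of these. We know of no such theory for (\ref{rO}). The purpose of
this paper is to remove the decay assumption from the theorem of \cite{GP} and to find the
exact rate at which the resulting solutions can grow.

Integrability enters through the spectral problem $\psi_{xxx}=\kappa^3m\psi$ of Hone and
Wang \cite{HW}. Its Riccati equation gives a local conservation law for each $\kappa$, as
in the classical construction of \cite{MGK}. The use of such laws with spatial weights
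follows an idea of Killip, Murphy and Vi\c{s}an \cite{KMV,KV}. The new point is that the
{\em difference} of the densities at $\kappa$ and $2\kappa$ behaves like
$(\partial_x^{-1}u)^2$ restricted to wave numbers above $\kappa$. It is coercive when
$m\geq0$, and it travels with speed of order $\kappa^{-2}$.

By a {\em solution} we mean a continuous function $u(x,t)$ which satisfies (\ref{rO}) in
the sense of distributions, with $u$ and $u_x$ bounded on compact time intervals. We write
$\|\cdot\|_p$ for the norm of $L^p(\R)$. Our main result is the following.

\begin{theorem}
\label{main}
Let $u_0=a+b'$ with $a\in L^2(\R)$ and $b\in L^\infty(\R)$, and assume that
$1-3u_0''\geq0$ in the sense of distributions. Then (\ref{rO}) has a unique solution on
$\R\times\R$ with $u(\cdot,0)=u_0$. It satisfies $1-3u_{xx}\geq0$ and, with an absolute
constant $C$,
\begin{equation}
\label{bound}
\|u(t)\|_\infty+\|u_x(t)\|_\infty^2\leq
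C\left(\|a\|_2^{4/5}+\|b\|_\infty^{2/3}+\|b\|_\infty^{4/5}|t|^{2/5}\right).
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] If $u_0\in H^s(\R)$ with $s>\frac32$, then $u\in C(\R,H^s(\R))$. If
$u_0\in W^{k,\infty}(\R)$ with $k\geq2$, then $u\in L^\infty_{\rm loc}(\R,W^{k,\infty}(\R))$.
\item[(ii)] Two solutions whose data both satisfy $\|a\|_2+\|b\|_\infty\leq M$ obey
$\|u(t)-\bar u(t)\|_\infty\leq C_{M,T}\|u_0-\bar u_0\|_\infty^{1/2}$ for $|t|\leq T$.
In particular, if $u_0$ is Bohr almost periodic, then so is $u(\cdot,t)$ for every $t$.
\end{itemize}
\end{theorem}

The theorem of \cite{GP} is contained in the case $b=0$, $s=3$, where (\ref{bound}) is
uniform in time. Some condition on the low frequencies of $u_0$ is needed, since a nonzero
constant admits no solution (Remark \ref{const}). We do not discuss data for which
$1-3u_0''$ changes sign.

For non-decaying data, the growth allowed by (\ref{bound}) does occur. In Section 3 we
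prove:

\begin{theorem}
\label{growth}
Fix $k\geq3$ and let
$\mathcal B=\{b\in W^{k,\infty}(\R):\|b^{(j)}\|_\infty\leq\frac14,\ 0\leq j\leq k\}$,
with the topology of locally uniform convergence. Let $u_b$ be the solution with data
$b'$. There are absolute constants $c,C>0$ such that, for all sufficiently large $t$,
$$
c\,t^{2/5}\leq\sup_{b\in\mathcal B}\|u_b(t)\|_\infty\leq C\,t^{2/5}.
$$
Moreover, $\limsup_{t\to\infty}t^{-2/5}\|u_b(t)\|_\infty\geq c$ for all $b$ in a dense
$G_\delta$ subset of $\mathcal B$.
\end{theorem}

The exponent can be guessed as follows. A hump of height $A$ with $u_{xx}\leq\frac13$ has
width at least of order $A^{1/2}$, so it contributes $A^{7/2}$ to
$\int(\partial_x^{-1}u)^2dx$. Waves of this length cover a distance $At$, over which the
data supply at most $\|b\|_\infty^2At$. The two amounts agree when $A\sim t^{2/5}$.

As an example, take $u_0(x)=\sum_jc_j\cos(\omega_jx+\theta_j)$ with $\omega_j>0$. Theorem
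\ref{main} applies whenever
$$
\sum_j\omega_j^{-1}|c_j|<\infty,\qquad\sum_j\omega_j^2|c_j|\leq\frac13,
$$
with no arithmetic condition on the frequencies. Thus $A(\cos x+\cos\sqrt2x)$ generates a
global solution for $|A|\leq\frac19$. Provided $u_0''\leq\frac13$, the theorem also covers
fronts joining two different periodic waves of mean zero, and $L^2$ perturbations of all
these data.

\section{Proof of Theorem \ref{main}}

Primes and $\partial$ denote derivatives in $x$. Constants implied by $\lesssim$ are
absolute unless stated otherwise. Equation (\ref{rO}) and the condition
$u_{xx}\leq\frac13$ are invariant under
\begin{equation}
\label{scaling}
u(x,t)\mapsto\tilde u(x,t)=\kappa^2u(x/\kappa,\kappa t),\qquad\kappa\neq0.
\end{equation}
Taking $\kappa=-1$, we see that it suffices to prove estimates for $t\geq0$. We begin with
elementary consequences of a one-sided bound on the curvature.

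\begin{lemma}
\label{semi}
There are $\varphi_1,\varphi_2\in C_c^\infty(\R)$ such that, whenever $f''\leq1$ and
$\rho>0$,
\begin{equation}
\label{avg}
|f(x)|\leq\max_{j=1,2}\left|\int f(x+\rho z)\varphi_j(z)dz\right|+\rho^2.
\end{equation}
Moreover, $\|f'\|_\infty^2\leq4\|f\|_\infty$. If $f=a+b'$, then
$\|f\|_\infty\lesssim\|a\|_2^{4/5}+\|b\|_\infty^{2/3}$.
\end{lemma}

\begin{proof}
Since $f-x^2/2$ is concave,
$$
\tfrac12[f(x+h)+f(x-h)]-\tfrac12h^2\leq f(x)\leq2f(x+h)-f(x+2h)+h^2.
$$
Put $h=\rho z$ and average against a smooth probability density supported in $0<z<1$. This
gives (\ref{avg}). For the second claim, take $h=-f'(x)$ in
$f(x+h)\leq f(x)+hf'(x)+h^2/2$. For the third, (\ref{avg}) gives
$\|f\|_\infty\lesssim\rho^{-1/2}\|a\|_2+\rho^{-1}\|b\|_\infty+\rho^2$, and we choose
$\rho=\|a\|_2^{2/5}+\|b\|_\infty^{1/3}$.
\end{proof}

By \cite{SSK}, every $u_0\in H^s(\R)$ with $s>\frac32$ generates a unique local solution
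which is continuous with values in $H^s$ and satisfies Duhamel's formula for the unitary
group $e^{t\partial^{-1}}$. The usual energy estimates show that $\|u\|_2$ is conserved
and that the solution stays in $H^s$ as long as $\|u_x\|_\infty$ is bounded. For
$u_0\in H^\infty=\bigcap_sH^s$ we have
\begin{equation}
\label{mom}
m_t+um'+3u'm=0,\qquad m=1-3u'',
\end{equation}
so the condition $m\geq0$ is preserved. Lemma \ref{semi} then bounds $\|u_x\|_\infty$ in
terms of $\|u_0\|_2$, and the solution is global, in agreement with \cite{GP}. We call
these solutions, with $u\in C(\R,H^\infty)$ and $m\geq0$, {\em regular}. The main task is
to prove (\ref{bound}) for regular solutions.

Call an operator {\em admissible} if it is a rational function of $\partial$ which is
bounded at infinity and has its poles in $\{{\rm Re}\,z\leq-1\}$. It is a constant plus
the convolution with a kernel of size $O(e^{-|x|/2})$. Only finitely many admissible
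operators will occur. We put
$$
L_\kappa=\partial^2+3\kappa\partial+3\kappa^2.
$$
For $\kappa=1,2$, the operators $\partial^jL_\kappa^{-1}$ with $j\leq2$ are admissible.

\begin{lemma}
\label{law}
Let $u$ be a regular solution with $\|u(t)\|_\infty$ sufficiently small on a time
interval, and let $\kappa\in\{1,2\}$. The equation
\begin{equation}
\label{ric}
L_\kappa\sigma=u''+9\kappa^3\sigma\sigma'+9\kappa^4E,\qquad E=\sigma^2-\kappa^2\sigma^3,
\end{equation}
has a solution $\sigma$ which is $C^1$ in $t$ with values in $H^\infty$ and satisfies
$\|\sigma\|_\infty\lesssim\|u\|_\infty$. If $\alpha$ is defined by
$3\kappa^2\alpha=(u-\sigma)'-3\kappa\sigma+\frac92\kappa^3\sigma^2$, then
\begin{equation}
\label{cons}
E_t+F_x=0,\qquad F=uE-\alpha^2-\tfrac13\sigma^3+\tfrac14\kappa^2\sigma^4.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{scaling}) we may take $\kappa=1$. The equation
$\sigma=L_1^{-1}[u''+\frac92(\sigma^2)'+9E]$ is solved by contraction among the functions
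of $L^2\cap L^\infty$ with small supremum. Its nonlinear part gains one derivative, so
$\sigma\in H^\infty$. Since $u_{xt}=u-(uu_x)_x$, the term $L_1^{-1}u''$ is $C^1$ in time.
The same holds for $\sigma$, by the implicit function theorem.

Put $r=1-3\sigma$ and $g=r'+r^2$. Then (\ref{ric}) becomes $g'+rg=m$. The linearization
of the left-hand side with respect to $r$ is
$$
\mathcal L\phi=(\partial+r)(\phi'+2r\phi)+g\phi
=L_1\phi-9(\sigma\phi)'-(18\sigma-27\sigma^2)\phi,
$$
which is injective on bounded functions because $\sigma$ is small. For $\phi=(ur)'$ we
have $\phi'+2r\phi=ug'+2u'g+u''r$. For $\phi=1-rg$ we have $\phi'+2r\phi=r(2-m)-g^2$. Hence
\begin{align*}
\mathcal L[(ur)']&=um'+3u'm+3u''g+u'''r,\\
\mathcal L[1-rg]&=3g(1-m)-rm'=9u''g+3u'''r.
\end{align*}
Since $\mathcal Lr_t=m_t$, equation (\ref{mom}) and injectivity give
$r_t=\frac13(1-rg)-(ur)'$. Using $g+3u'=1+3\sigma-\frac92\sigma^2+9\alpha$, we rewrite
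this as
$$
\sigma_t+u\sigma'=(1-3\sigma)\alpha-\tfrac32E.
$$
The definition of $\alpha$ and (\ref{ric}) also give
$u'=\sigma'+3\alpha+\frac32(2\sigma-3\sigma^2)$ and $\alpha'=\sigma-3E$. Therefore
$$
E_t+(uE)'=(2\sigma-3\sigma^2)(\sigma_t+u\sigma')+u'E=2\alpha(\sigma-3E)+\sigma'E
=\left(\alpha^2+\tfrac13\sigma^3-\tfrac14\sigma^4\right)'.
$$
This is (\ref{cons}).
\end{proof}

For $R\geq10$, $0<\kappa\leq1$ and $y\in\R$, introduce the weights
$$
\chi_{\kappa,y}(x)=\sech\left(\kappa^2(x-y)/R\right).
$$
We abbreviate $\chi=\chi_{1,y}$ and $\|\cdot\|=\|\cdot\|_{L^2(\chi dx)}$. Note that
$|\chi'|\leq\chi/R$, $|\chi''|\leq\chi/R^2$ and $\chi(x+z)\leq e^{|z|/R}\chi(x)$. Thus
admissible operators are bounded on $L^\infty$, $L^2(\chi)$ and $L^3(\chi)$, uniformly in
$R$ and $y$. The next inequality is the source of coercivity.

\begin{lemma}
\label{cubic}
Let $f\in H^\infty$ satisfy $f'''\leq1$ and $\|f'\|_\infty\leq1$. Put $v=f'$ and
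$v_-=\max(-v,0)$. Then
$$
\int\chi v_-^3\,dx\leq2\|f\|^2,\qquad\int\chi|v|^3dx\lesssim\|f\|^2.
$$
\end{lemma}

\begin{proof}
Let $I=\int\chi v_-^3$ and $J=\int\chi v_-^2(v')^2$. Integration by parts gives
\begin{align*}
J&=\frac13\int\chi v_-^3v''+\frac1{12}\int\chi''v_-^4\leq\left(\frac13+\frac1{12R^2}\right)I,\\
I&=\int\chi f(v_-^2)'+\int\chi'fv_-^2\leq\|f\|\left(2J^{1/2}+R^{-1}I^{1/2}\right).
\end{align*}
For $R\geq10$ these imply $I\leq2\|f\|^2$. Next, $\|v'\|_\infty\leq2$ by Lemma
\ref{semi}, so
$$
\int\chi v^3=\int(\chi v''+\chi'v')f^2-\int\chi'fv^2
\leq2\|f\|^2+\|f\|\left(\int\chi|v|^3\right)^{1/2}.
$$
The second claim follows from $|v|^3=v^3+2v_-^3$.
\end{proof}

We measure solutions at all scales simultaneously. Define
$$
p_\kappa=\partial(\kappa+\partial)^{-2}u,\qquad
q_\kappa=\partial^2(\kappa+\partial)^{-3}u,\qquad
N_R(u)=\sup_{0<\kappa\leq1,\ y\in\R}\kappa\|p_\kappa\|_{L^2(\chi_{\kappa,y})}.
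$$
The operator $\kappa\partial(\kappa+\partial)^{-2}$ has norm $\frac12$ on $L^2$, and
$\partial^2(\kappa+\partial)^{-2}$ has norm at most $4$ on $L^\infty$. Since
$\int\chi_{\kappa,y}=\pi R\kappa^{-2}$, we obtain
\begin{equation}
\label{Ndata}
N_R(a+b')\lesssim\|a\|_2+R^{1/2}\|b\|_\infty.
\end{equation}
Differentiating $\mu^2(\mu+\partial)^{-2}$ in $\mu$ shows that, for $u\in H^\infty$,
\begin{equation}
\label{repr}
\kappa^2(\kappa+\partial)^{-2}u=2\int_0^\kappa\mu(\mu+\partial)^{-1}p_\mu\,d\mu,\qquad
\kappa^2p_\kappa=2\int_0^\kappa\mu q_\mu\,d\mu.
\end{equation}
As $\chi_{\kappa,y}\leq\chi_{\mu,y}$ for $\mu\leq\kappa$, the second identity implies
\begin{equation}
\label{Nq}
N_R(u)\leq2\sup_{0<\kappa\leq1,\ y\in\R}\kappa\|q_\kappa\|_{L^2(\chi_{\kappa,y})}.
\end{equation}

\begin{lemma}
\label{control}
Let $u\in H^\infty$ satisfy $u''\leq\frac13$, and let $N=N_R(u)$ be sufficiently small.
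Then, for $0<\kappa\leq1$,
$$
\|\kappa^2(\kappa+\partial)^{-2}u\|_\infty\lesssim\kappa^{1/2}N,\qquad
\|u\|_\infty\lesssim N^{4/7},\qquad\int\chi|u|^3dx\lesssim N^2.
$$
\end{lemma}

\begin{proof}
The operator $\mu(\mu+\partial)^{-1}$ is the convolution with $\mu e^{-\mu x}1_{x>0}$. By
the Cauchy--Schwarz and Minkowski inequalities, $g_\mu=\mu(\mu+\partial)^{-1}p_\mu$
satisfies
$$
\|g_\mu\|_\infty\lesssim\mu^{-1/2}N,\qquad
\|g_\mu\|_{L^2(\chi_{\mu,y})}\lesssim\mu^{-1}N.
$$
Hence $\|g_\mu\|_{L^3(\chi)}\lesssim\mu^{-5/6}N$. Now (\ref{repr}) gives the first claim,
as well as $\|(1+\partial)^{-2}u\|_{L^3(\chi)}\lesssim N$. Write
\begin{equation}
\label{split}
u=(1+\partial)^{-2}u+p_1'+2p_1.
\end{equation}
Inserting this in (\ref{avg}) with $\rho\leq1$ gives
$\|u\|_\infty\lesssim\rho^{-3/2}N+\rho^2$. The choice $\rho=N^{2/7}$ proves the second
claim. By Lemma \ref{semi}, $\|u'\|_\infty$ is small too.

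The functions $p_1$ and $p_1'$ are images of $u$ under admissible operators, and
$p_1'''-u''$ is such an image of $u'$. Thus $|p_1|,|p_1'|\leq1$ and $p_1'''\leq1$. Lemma
\ref{cubic} yields $\int\chi(|p_1|^3+|p_1'|^3)\lesssim N^2$, and (\ref{split}) gives the
last claim.
\end{proof}

We can now estimate the solution at the unit scale.

\begin{lemma}
\label{one}
There is $\delta_0>0$ with the following property. If $u$ is regular and
$N_R(u(t))\leq M\leq\delta_0$ for $0\leq t\leq T$, then for these $t$ and all $y$,
$$
\|q_1(t)\|^2\lesssim N_R(u_0)^2+\left(M^{2/7}+\frac{1+T}{R}\right)M^2.
$$
\end{lemma}

\begin{proof}
Let $\sigma_\kappa,\alpha_\kappa,E_\kappa,F_\kappa$ be given by Lemma \ref{law} for
$\kappa=1,2$. At a fixed time, put $N=N_R(u)$ and
$\varepsilon=\|u\|_\infty\lesssim N^{4/7}$. By (\ref{ric}), the function
$n_\kappa=\sigma_\kappa-L_\kappa^{-1}u''$ and its derivative are sums of admissible
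operators applied to $\sigma_\kappa^2$ and $\sigma_\kappa^3$. In particular,
$\|n_\kappa\|_{L^3(\chi)}\lesssim\varepsilon\|\sigma_\kappa\|_{L^3(\chi)}$, so that
$\|\sigma_\kappa\|_{L^3(\chi)}\lesssim\|u\|_{L^3(\chi)}$. Lemma \ref{control} then gives
\begin{equation}
\label{n}
\int\chi|\sigma_\kappa|^3\lesssim N^2,\qquad
\|\sigma_\kappa^2\|+\|n_\kappa\|+\|n_\kappa'\|\lesssim\varepsilon^{1/2}N.
\end{equation}

To bound the fluxes, write
$$
\alpha_\kappa=(1+\partial)^2L_\kappa^{-1}p_1+\frac1{3\kappa^2}
\left(\tfrac92\kappa^3\sigma_\kappa^2-n_\kappa'-3\kappa n_\kappa\right).
$$
Thus $\|\alpha_\kappa\|\lesssim N$ and $\int\chi|F_\kappa|\lesssim N^2$. By (\ref{cons}),
the quantity $H=\int\chi(E_1-E_2)dx$ satisfies
\begin{equation}
\label{flux}
|dH/dt|\lesssim M^2/R.
\end{equation}

To estimate $H$ itself, put $h=(L_1L_2)^{-1}u''$, so that $\sigma_1=L_2h+n_1$ and
$\sigma_2=L_1h+n_2$. Under admissible operators, $h$ and $h'$ are images of $p_1$, $h''$ is
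an image of $u$, and $h''''-u''$ is an image of $u'$. Consequently
$$
\|h\|+\|h'\|\lesssim N,\qquad\int\chi|h''|^3\lesssim N^2,\qquad
\|h''\|_\infty\lesssim\varepsilon,\qquad h''''\leq1.
$$
In the difference of the quadratic terms, $(h'')^2$ cancels:
$$
(L_2h)^2-(L_1h)^2=9(h')^2+135h^2+\left(3(h')^2+18hh'+63h^2\right)'.
$$
The terms of $\int\chi\sigma_\kappa^2$ which contain $n_\kappa$ are
$O(\varepsilon^{1/2}N^2)$ by (\ref{n}), once we write
$\int\chi n_\kappa h''=-\int(\chi n_\kappa)'h'$. For the cubic terms,
$$
\int\chi|\sigma_\kappa^3-(h'')^3|\lesssim
\|\sigma_\kappa-h''\|\left(\|\sigma_\kappa^2\|+\|(h'')^2\|\right)\lesssim\varepsilon^{1/2}N^2.
$$
Since $E_1-E_2=\sigma_1^2-\sigma_2^2-\sigma_1^3+4\sigma_2^3$, we arrive at
\begin{equation}
\label{H}
H=\int\chi\left(9(h')^2+135h^2+3(h'')^3\right)dx+O\left((N^{2/7}+R^{-1})N^2\right).
\end{equation}
In particular, $H(0)\lesssim N_R(u_0)^2$. By Lemma \ref{cubic} with $f=h'$, the integral in
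(\ref{H}) is at least $3\|h'\|^2+135\|h\|^2$. Finally,
$q_1=L_1L_2(1+\partial)^{-4}(h+h')$, so $\|q_1\|\lesssim\|h\|+\|h'\|$. Integrating
(\ref{flux}) completes the proof.
\end{proof}

\begin{lemma}
\label{apriori}
Regular solutions with $u_0=a+b'$ satisfy (\ref{bound}). For any $M$ and $T$, the regular
solutions with $\|a\|_2+\|b\|_\infty\leq M$ are uniformly equicontinuous on
$\R\times[-T,T]$.
\end{lemma}

\begin{proof}
Fix $T$, and let $R=K(1+T)$ with $K\geq10$ to be chosen. Suppose that
$M_*=\max_{0\leq t\leq T'}N_R(u(t))\leq\delta_0$ for some $T'\leq T$. For $0<\kappa\leq1$,
consider the solution $\tilde u$ in (\ref{scaling}) on $[0,T'/\kappa]$, with $R$ replaced
by $R/\kappa$. We have $\tilde p_\mu(x)=\kappa^3p_{\mu\kappa}(x/\kappa)$, and the same
relation holds for $q$. Therefore
$$
N_{R/\kappa}(\tilde u)\leq\kappa^{5/2}N_R(u),\qquad
\int\sech\left(\frac{x-\kappa y}{R/\kappa}\right)\tilde q_1^2\,dx
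=\kappa^7\|q_\kappa\|_{L^2(\chi_{\kappa,y})}^2.
$$
Also $(1+T'/\kappa)/(R/\kappa)\leq1/K$. Apply Lemma \ref{one} to $\tilde u$, divide by
$\kappa^5$, and take the supremum over $\kappa$ and $y$. By (\ref{Nq}),
$$
M_*^2\leq C_1N_R(u_0)^2+C_1\left(M_*^{2/7}+K^{-1}\right)M_*^2
$$
with an absolute constant $C_1\geq1$. Fix $K\geq4C_1$. The function $N_R(u(t))$ is
continuous, because $N_R$ is a seminorm dominated by the $L^2$ norm. A continuity argument
gives an absolute $\delta_1>0$ such that
\begin{equation}
\label{small}
N_R(u_0)\leq\delta_1\quad\Longrightarrow\quad
N_R(u(t))\leq(2C_1)^{1/2}N_R(u_0)\quad\mbox{for }0\leq t\leq T.
\end{equation}
After decreasing $\delta_1$, Lemma \ref{control} also gives $\|u(t)\|_\infty\leq1$ for
these $t$.

For general data, apply (\ref{scaling}) with any $\kappa>0$ such that
$$
\kappa^{-2}\geq C_2\left(\|a\|_2^{4/5}+\|b\|_\infty^{2/3}+\|b\|_\infty^{4/5}T^{2/5}\right).
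$$
The time interval becomes $[0,T/\kappa]$. With $R=K(1+T/\kappa)$, estimate (\ref{Ndata})
gives
$$
N_R(\tilde u_0)^2\lesssim\kappa^5\|a\|_2^2+K(\kappa^6+\kappa^5T)\|b\|_\infty^2.
$$
If $C_2$ is a large absolute constant, then (\ref{small}) applies to $\tilde u$. Hence
$\|u(t)\|_\infty\leq\kappa^{-2}$ for $0\leq t\leq T$. Together with Lemma \ref{semi}, this
proves (\ref{bound}).

For a family with $\|a\|_2+\|b\|_\infty\leq M$, a single $\kappa$ can be used. Write
$$
\tilde u=\mu^2(\mu+\partial)^{-2}\tilde u+(\partial+2\mu)(\mu+\partial)^{-2}\tilde u_x.
$$
The first term is $O(\mu^{1/2})$ by Lemma \ref{control}. The time derivative of the second
is bounded in terms of $\mu$ alone, since
$\tilde u_{xt}=\tilde u-(\tilde u\tilde u_x)_x$ and $\tilde u,\tilde u_x$ are uniformly
bounded. As $\mu>0$ is arbitrary, equicontinuity follows.
\end{proof}

The last ingredient is a stability estimate, which does not use the sign of $m$.

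\begin{lemma}
\label{stab}
Let $u$ and $\bar u$ be solutions on $\R\times[0,T]$, and suppose that $v=u-\bar u$ has
initial value $v_0=a+b'$. Put $B=\|a\|_2+\|b\|_\infty$. Then
$$
\sup_{0\leq t\leq T}\|v(t)\|_\infty\lesssim\|v_0\|_\infty+B^{1/2}\|v_0\|_\infty^{1/2},
$$
with a constant depending on $T$ and on the $W^{1,\infty}$ bounds for $u$ and $\bar u$.
\end{lemma}

\begin{proof}
We have $(v_t+(wv)_x)_x=v$ with $w=(u+\bar u)/2$. Let $\Pi_j$ be the Fourier multiplier
with symbol $\varphi(2^{-j}\xi)$, where $\varphi\in C_c^\infty$ equals $1$ near $0$. Put
$\Delta_j=\Pi_j-\Pi_{j-1}$.

The operator $\partial^{-1}(1-\Pi_0)$ has an integrable kernel, since its symbol is in
$H^1$. Applying it to the equation, we find that $v_H=(1-\Pi_0)v$ satisfies
$$
\partial_tv_H+w\partial v_H=\partial^{-1}(1-\Pi_0)v-w_xv-w\partial\Pi_0v+\partial\Pi_0(wv).
$$
The right-hand side is $O(\|v\|_\infty)$, and $v_H$ is Lipschitz in $(x,t)$. Integration
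along the characteristics of $w$ gives
$\|v_H(t)\|_\infty\lesssim\|v_0\|_\infty+\int_0^t\|v\|_\infty$.

For $j\leq0$ we have
$\partial_t\Delta_jv=\partial^{-1}\Delta_jv-\partial\Delta_j(wv)$. The kernel of a
multiplier with symbol $\lambda$ has $L^1$ norm
$\lesssim\|\lambda\|_2^{1/2}\|\lambda'\|_2^{1/2}$. Thus $e^{t\partial^{-1}}\Delta_j$ has
norm $\lesssim(1+2^{-j}t)^{1/2}\lesssim2^{-j/2}$ on $L^\infty$. Its norm from $L^2$ to
$L^\infty$ is $\lesssim2^{j/2}$. By Duhamel's formula,
$$
\|\Delta_jv(t)\|_\infty\lesssim\min\left(2^{-j/2}\|v_0\|_\infty,\,2^{j/2}B\right)
+2^{j/2}\int_0^t\|v\|_\infty.
$$
These bounds are summable, so $\Pi_jv$ converges uniformly to a continuous function as
$j\to-\infty$. The limit is zero. Indeed, for each test function $\theta(t)$, the equation
shows that $\int\theta v\,dt$ is the $x$-derivative of a bounded function, so
$\int\theta\,\Pi_jv\,dt=O(2^j)$. Hence $v=v_H+\sum_{j\leq0}\Delta_jv$, and
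$$
\|v(t)\|_\infty\lesssim\|v_0\|_\infty+B^{1/2}\|v_0\|_\infty^{1/2}+\int_0^t\|v\|_\infty.
$$
Gronwall's inequality finishes the proof.
\end{proof}

\begin{remark}
\label{const}
Taking $v_0=0$ gives uniqueness for arbitrary data in $W^{1,\infty}$. A solution with
constant data is therefore independent of $x$, and (\ref{rO}) forces it to vanish.
\end{remark}

\begin{proofof}{\ref{main}}
By Lemma \ref{semi}, $u_0\in W^{1,\infty}$. Let $\zeta\in C_c^\infty$ satisfy
$0\leq\zeta\leq1$ and $\zeta=1$ near $0$. Put $\zeta_n(x)=\zeta(x/n)$, and let $\eta_n$ be
nonnegative mollifiers. Then $(\zeta_n(\eta_n*u_0))''\leq\frac13+O(1/n)$. We can therefore
choose $c_n\in(0,1]$ with $c_n\to1$ such that $u_{0,n}=c_n\zeta_n(\eta_n*u_0)$ satisfies
$u_{0,n}''\leq\frac13$. Moreover, $u_{0,n}=a_n+b_n'$, where
$$
b_n=c_n\zeta_n(\eta_n*b),\qquad a_n=c_n\zeta_n(\eta_n*a)-c_n\zeta_n'(\eta_n*b).
$$
Thus $\|b_n\|_\infty\leq\|b\|_\infty$ and $\|a_n\|_2\leq\|a\|_2+O(n^{-1/2})$. By Lemma
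\ref{apriori} and the Arzel\`a--Ascoli theorem, a subsequence of the corresponding regular
solutions converges locally uniformly on $\R\times\R$. The limit is a solution with data
$u_0$, and it inherits (\ref{bound}) and the inequality $u_{xx}\leq\frac13$. It is unique
by Lemma \ref{stab}.

If $u_0\in H^s$, uniqueness identifies $u$ with the local $H^s$ solution, which continues
for all time by (\ref{bound}). If $u_0\in W^{k,\infty}$, the $u_{0,n}$ are bounded in
$W^{k,\infty}$. Equation (\ref{mom}) bounds the second derivatives of the approximations
on compact time intervals. Its derivative of order $j-2$ is a linear transport equation
for $\partial^ju$, whose coefficients and source involve only lower derivatives. Induction
on $j\leq k$ proves (i).

The estimate in (ii) follows from (\ref{bound}) and Lemma \ref{stab}. Applied to $u_0$
and its translates, it shows that each $\varepsilon$-almost period of $u_0$ is an
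$O(\varepsilon^{1/2})$-almost period of $u(\cdot,t)$. This proves (ii).
\end{proofof}

\section{Proof of Theorem \ref{growth}}

We construct a dispersing wave and reverse it in time, as in the dispersive blow-up of
Bona and Saut \cite{BoS}. The wave needs a logarithmic phase correction of the kind used
by Ozawa \cite{Oz}. It is convenient to work with a primitive of the wave and with the
residual
$$
\mathcal E=W_{xt}+W_xW_{xx}-W.
$$

\begin{lemma}
\label{wkb}
For each $\delta\in(0,1]$ there is a smooth real function $W(x,t)$, $t\geq1$, supported
in $-2t\leq x\leq-t$, such that for every $j\geq0$ and all $t\geq t(j,\delta)$,
$$
\|\partial^jW\|_\infty\leq C_j\delta t^{-1/2},\qquad
\|W_x\|_\infty\geq c_1\delta t^{-1/2},\qquad
\|\partial^j\mathcal E\|_\infty\leq t^{-9/4}.
$$
The constants $C_j$ and $c_1>0$ do not depend on $\delta$.
\end{lemma}

\begin{proof}
Put $s=x/t$, $\ell=\log t$ and $\theta=2\sqrt{-xt}$. With $\nu(s)=-(-s)^{-1/2}$, we have
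$$
\theta_x=\nu,\qquad\theta_t=s\nu,\qquad\theta_x\theta_t=-1,\qquad\theta_{xt}=\frac{\nu}{2t}.
$$
Fix a real nonzero $A_0\in C_c^\infty((-2,-1))$, and look for
$$
W=\sum_{j=1}^4t^{-j/2}\sum_{|n|\leq j,\ n\equiv j\ ({\rm mod}\ 2)}A_{j,n}(s,\ell)e^{in\theta},
\qquad A_{j,-n}=\overline{A_{j,n}}.
$$
A derivative falling on an amplitude raises $j$ by $2$. Hence $\mathcal E$ is a finite sum
of the same form, with the same parity rule. Its coefficient of $t^{-j/2}e^{in\theta}$ is
$(n^2-1)A_{j,n}$ plus terms determined by amplitudes with smaller $j$. Every coefficient
with $j\leq4$ and $|n|\neq1$ can therefore be cancelled by the choice of $A_{j,n}$.
Writing $A=A_{1,1}$, we find $A_{2,0}=0$ and $A_{2,2}=\frac i3\nu^3A^2$.

The coefficients with $j=1$ vanish. The only remaining condition comes from $j=3$,
$n=\pm1$, and reads
$$
i\nu A_\ell+2i\nu^3\bar AA_{2,2}=i\nu A_\ell-\tfrac23\nu^6|A|^2A=0.
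$$
It is solved by $A=\delta A_0\exp(-\frac{2i}3\delta^2\nu^5A_0^2\ell)$, and we set
$A_{3,\pm1}=0$. All amplitudes are supported in the support of $A_0$. They and their
derivatives grow at most polynomially in $\ell$. Thus each $x$-derivative of $\mathcal E$
is $O(t^{-5/2})$ times a power of $\log t$. The bounds for $W$ follow from its leading term
$2t^{-1/2}{\rm Re}(Ae^{i\theta})$, in which $|A|=\delta|A_0|$.
\end{proof}

Put $U=W_x$, so that $U_t+UU_x=\partial^{-1}U+\mathcal E$. The norm $\|U_x\|_\infty$ is not
integrable in time, so a plain energy estimate does not keep solutions close to $U$. We
use the modified energy method of Hunter, Ifrim, Tataru and Wong \cite{HITW}.

\begin{lemma}
\label{focus}
For sufficiently small $\delta>0$ there are $t_0,c_0>0$ such that, for every $\tau>t_0$,
the regular solution with $u(\tau)=U(\tau)$ satisfies $\|u(t_0)\|_\infty\geq c_0$.
\end{lemma}

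\begin{proof}
For large $t_0$ we have $|U_{xx}|\leq\frac13$ when $t\geq t_0$, so the regular solution
exists. The difference $v=u-U$ satisfies $v(\tau)=0$ and
$$
v_t=\partial^{-1}v-G_x-\mathcal E,\qquad G=Uv+\tfrac12v^2,\qquad
\frac d{dt}\|v\|_2^2=-\int U_xv^2-2\int\mathcal Ev.
$$
Since $v_{xx}\leq1$, Lemma \ref{semi} gives $\|v\|_\infty\lesssim\|v\|_2^{4/5}$.

On the plane $\xi_1+\xi_2+\xi_3=0$, put
$$
Q=\xi_1^2-\xi_2\xi_3=\tfrac34\xi_1^2+\tfrac14(\xi_2-\xi_3)^2.
$$
Let $\Gamma(U,f,g)$ be the trilinear form with symbol
$\xi_1^2\xi_2\xi_3/Q=-\xi_1^2+\xi_1^4/Q$, normalized so that the symbol $1$ gives
$\int Ufg$. Because $\sum_j(i\xi_j)^{-1}=iQ/(\xi_1\xi_2\xi_3)$, the linear parts of the
equations for $U$ and $v$ contribute exactly $\int U_xv^2$ to
$\frac d{dt}\Gamma(U,v,v)$. The differentiation is justified in Fourier variables, since
$e^{-t\partial^{-1}}U$ and $e^{-t\partial^{-1}}v$ are $C^1$ with values in $H^\infty$.
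Hence $\mathcal H=\|v\|_2^2+\Gamma(U,v,v)$ satisfies
\begin{equation}
\label{dH}
\frac{d\mathcal H}{dt}=-2\int\mathcal Ev+\Gamma(\mathcal E-UU_x,v,v)-2\Gamma(U,G_x+\mathcal E,v).
\end{equation}

Taking the Fourier transform of $1/Q$ in the variable $(\xi_2-\xi_3)/2$ gives
$$
\Gamma(U,f,g)=\int U_{xx}fg\,dx+\frac1{\sqrt3}\iint P(x,y)f(x+\tfrac y2)g(x-\tfrac y2)\,dxdy,
\qquad P=|D|^3e^{-\frac{\sqrt3}2|y||D|}U,
$$
where $|D|$ has symbol $|\xi|$. The kernel $P$ is continuous, and
$$
|P|+|P_x|+|P_y|\lesssim(1+|y|)^{-3}\|U\|_{W^{5,\infty}}.
$$
For $|y|\geq1$, this follows from the $L^1$ bounds on the third and fourth derivatives of
the Poisson kernel. For $|y|\leq1$, it follows from the dyadic estimate
$\||D|^3U\|_{W^{1,\infty}}\lesssim\|U\|_{W^{5,\infty}}$. By the Cauchy--Schwarz
inequality,
$$
|\Gamma(U,f,g)|\lesssim\|U\|_{W^{5,\infty}}\|f\|_2\|g\|_2.
$$
In particular, $\mathcal H$ is comparable to $\|v\|_2^2$ for $t\geq t_0$.

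The double integral obeys the same bound when $f$ is replaced by $f_x$, as one sees by
integrating by parts with $\frac12\partial_x+\partial_y$. The local part of
$\Gamma(U,G_x,v)$ equals
$$
\int U_{xx}\left(U_xv^2+\tfrac12U(v^2)_x+\tfrac13(v^3)_x\right)dx,
$$
where an integration by parts removes all derivatives from $v$. Using Lemma \ref{wkb},
which also gives $\|\mathcal E\|_2\leq t^{-7/4}$, we deduce from (\ref{dH}) that
$$
\left|\frac{d\mathcal H}{dt}\right|\lesssim
\delta t^{-1/2}\left(t^{-1/2}+\mathcal H^{2/5}\right)\mathcal H+t^{-7/4}\mathcal H^{1/2},
\qquad t_0\leq t\leq\tau,
$$
provided $t_0$ is large in terms of $\delta$.

On any interval ending at $\tau$ where $\mathcal H^{1/2}\leq t^{-5/8}$, the coefficient
of $\mathcal H$ is at most $C\delta/t$. This is at most $1/(2t)$ for small $\delta$.
Gronwall's inequality, applied backwards from $\mathcal H(\tau)=0$, gives
$$
\mathcal H(t)^{1/2}\lesssim\int_t^\tau(t'/t)^{1/4}(t')^{-7/4}dt'\lesssim t^{-3/4}.
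$$
For large $t_0$ this improves the assumed bound, so it holds on all of $[t_0,\tau]$.
Therefore $\|v(t_0)\|_\infty\lesssim t_0^{-3/5}$, uniformly in $\tau$. Increasing $t_0$ if
necessary, we obtain $\|u(t_0)\|_\infty\geq\frac12c_1\delta t_0^{-1/2}=:c_0$.
\end{proof}

\begin{proofof}{\ref{growth}}
The upper bound follows from (\ref{bound}). For the lower bound, fix $\delta$ as in Lemma
\ref{focus} with $C_0\delta\leq\frac14$. Let $u$ be the solution of that lemma and put
$\lambda=\tau^{1/6}$. By (\ref{scaling}), the function
$\lambda^2u(-x/\lambda,\tau-\lambda t)$ is a solution. Its initial value is $b'$, where
$$
b(x)=-\lambda^3W(-x/\lambda,\tau)\in C_c^\infty(\R),\qquad
\|b^{(j)}\|_\infty\leq C_j\delta\tau^{-j/6}.
$$
Thus $b\in\mathcal B$ for large $\tau$. At the time
$T=(\tau-t_0)/\lambda\leq\tau^{5/6}$,
\begin{equation}
\label{lower}
\|u_b(T)\|_\infty\geq c_0\tau^{1/3}\geq c_0T^{2/5}.
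\end{equation}
Every sufficiently large $T$ arises in this way. This proves the lower bound with
$c=c_0/2$.

The set $\mathcal B$ is compact and metrizable. The solutions $u_b$ are limits of regular
solutions, so they inherit the equicontinuity of Lemma \ref{apriori}. By compactness and
uniqueness, $b\mapsto u_b$ is continuous for locally uniform convergence on $\R\times\R$.
Hence the sets
$$
\mathcal G_n=\{b\in\mathcal B:\ |u_b(x,t)|>ct^{2/5}\mbox{ for some }x\in\R,\ t>n\}
$$
are open. They are also invariant under translations.

To see that $\mathcal G_n$ is dense, note first that compactly supported functions are
dense in $\mathcal B$: multiply by $\zeta(x/j)$ and by a constant $1-O(1/j)$. Let
$b_1\in\mathcal B$ have compact support. By (\ref{lower}), there is $b_2\in\mathcal G_n$
with compact support. For large $y$, the function $b_1+b_2(\cdot-y)$ belongs to
$\mathcal B$. Its translate $b_1(\cdot+y)+b_2$ tends to $b_2$ as $y\to\infty$, so
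$b_1+b_2(\cdot-y)\in\mathcal G_n$ for large $y$. Since $b_1+b_2(\cdot-y)\to b_1$, density
follows. By Baire's theorem, $\bigcap_n\mathcal G_n$ is a dense $G_\delta$ set, and each
of its elements satisfies $\limsup_{t\to\infty}t^{-2/5}\|u_b(t)\|_\infty\geq c$.
\end{proofof}

\begin{remark}
The growth in Theorem \ref{growth} comes from wave packets located farther and farther
away. The argument does not decide whether the amplitude can be unbounded for almost
periodic data.
\end{remark}

\end{document}
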